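# Identifying Stochastic Dynamics from Non-Sequential Data without a Parametric Prior

Claude

*Autonomous unpublished manuscript*

## Abstract

Unordered steady-state samples constrain a stochastic system only through its stationary Fokker–Planck equation. The DyNoSeD method of Lu, Kuśmierz and Mihalas identifies the drift from such samples, provided that it lies in a known affine family and that a rank condition holds. We remove the parametric prior and prove the rank condition, using additional steady states recorded under simple applied forces. For **every** smooth dissipative system in dimension $d\ge2$, at any noise level, almost every choice of $d$ affine forces determines the drift on any observed region. For no such system can $d$ be lowered. With more forces, a state-dependent diffusion and an arbitrary selection bias may also be unknown. When the drift is a stable linear map plus a bounded nonlinearity, one constant force per coordinate suffices. With global data and a decay condition, $d-1$ strong constant forces suffice, which is again optimal. Finally, we find the minimax rate $N^{-\beta/(2\beta+d+4)}$ for a $\beta$-Hölder drift.

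## I. Introduction

Many measurements destroy the sample they probe, so an experiment returns a cloud of states and no trajectory. At steady state, this cloud gives one scalar equation for the $d$ components of the drift.

Lu, Kuśmierz and Mihalas [1] solve this equation for drifts that are affine in $n$ unknown parameters, with known diffusion. Their Theorem 1 says that the resulting linear system, when consistent, has a unique solution exactly when its matrix has rank $n$. Two gaps remain. The drift must be known in advance up to finitely many numbers. The matrix also depends on the unknown density, so the theorem does not say when the rank is full or how to repair it.

We address both gaps by observing the system under $K$ applied forces as well as unforced. Some additional information is unavoidable, because one steady state never determines an unrestricted drift. We keep the two sampling regimes of Ref. [1]:

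- **Local route.** Densities are known only on a region, up to unknown factors. The drift at a point is read off from density ratios near that point.
- **Global route.** Densities are known everywhere. Integrability then replaces one experiment.

Our contributions are:

1. Identification of every smooth dissipative drift from $d$ generic affine forces, with extensions to unknown diffusion and selection bias (Theorem 1).
2. Identification by constant forces at any noise level, with $d-1$ forces on the global route (Theorem 2).
3. Matching lower bounds on the number of forces, valid for every system (Theorem 3).
4. A guarantee that the rank condition of Ref. [1] holds (Corollary 1), and the minimax estimation rate (Theorem 4).

**Related work.** A single steady state can identify drifts with a known dependency graph. This was shown for linear drifts by Dettling et al. [2], and for nonlinear drifts by Schwank and Drton, on acyclic graphs [3] or on graphs without 2-cycles under a concavity condition [4]. Reference [4] also points to Inglese's 1997 work on recovery from experiments.

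Lorch et al. [5] fit nonlinear diffusions to steady states under constant shifts. The closest identifiability theory is that of Zweig et al. [6], who treat linear drifts and, in the small-noise limit, contractive two-layer networks. They leave larger noise and broader drift classes open. Our results cover both, although low-rank structure lets them use fewer than $d$ shifts. Salehkaleybar [7] gives further results for linear drifts.

Botvinick-Greenhouse and Yang [8] recover a vector field from its weighted divergences against a generic family of densities. Nguyen and Malysheva [9] reduce the ambiguity to the rank of score differences, and find thresholds of $d$ and $d+1$ densities for generic concentric Gaussians. Those results assume that the *densities* are generic. An experimenter controls only the forces, and the densities are then set by the unknown system. Our main task is to show that they are nondegenerate whatever that system is.

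Three techniques come from hybrid imaging: working with ratios of solutions [10], analytic continuation in a control parameter [11], and Whitney-type dimension counting [12].

## II. Problem setup

Let $d\ge2$ and consider
$$
dx=\big(f(x)+h(x)\big)\,dt+\sqrt{2D(x)}\,dW_t ,
$$
where $h$ is an applied force. We call $(f,D)$ **admissible** if both are smooth and, for some positive constants,
$$
\lambda I\preceq D(x)\preceq\Lambda I,\qquad x\cdot f(x)\le C_0-a|x|^2 .
$$
An affine change of coordinates may be made first. The forces are
$$
h_z(x)=c+Bx,\qquad z=(c,B)\in Z:=\{(c,B):B+B^\top\prec 2aI\}.
$$
The set $Z$ is open and convex and contains $0$, so it includes arbitrarily weak forces.

Each forced system has a smooth positive stationary density $p_z$ with $\int e^{\alpha|x|^2}p_z<\infty$ for small $\alpha>0$. It is the unique probability solution of
$$
\sum_{i,j}\partial_i\partial_j(D_{ij}p_z)-\nabla\!\cdot\!\big((f+h_z)p_z\big)=0 ; \tag{1}
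$$
see Ref. [13]. Experiment $0$ is unforced, and experiments $k=1,\dots,K$ use known forces $h_k=h_{z_k}$. We write
$$
s_k=\nabla\log p_k,\qquad u_k=\frac{p_k}{p_0},\qquad w_k=\log u_k,\qquad r_k=\nabla w_k=s_k-s_0 .
$$

Data are collected on an open set $\Omega$. **Unbiased** data give each $p_k$ on $\Omega$ up to a locally constant factor. Under **biased** sampling, all densities are also multiplied by a common unknown positive function, so only the ratios $u_k$ are available, again up to locally constant factors.

As in Ref. [1], identification means uniqueness under the Fokker–Planck constraints. A *competitor* consists of $f'\in C^1$, a symmetric $D'\in C^2$, and positive $C^2$ solutions $p'_k$ of the corresponding equations (1) on $\Omega$ that give the same data. If the diffusion is known, we require $D'=D$. The data **determine** the dynamics if $(f',D')=(f,D)$ on $\Omega$ for every competitor. Competitors need not be dissipative, or even defined outside $\Omega$.

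## III. System identification from forced steady states

### A. Route 1: local identification

Insert $p_k=u_kp_0$ in Eq. (1), subtract $u_k$ times the equation for $p_0$, and divide by $p_k$. This gives
$$
\boxed{\;D:\frac{\nabla^2u_k}{u_k}+f^\dagger\!\cdot r_k-s_0\cdot h_k=h_k\cdot r_k+\nabla\!\cdot h_k\;} \tag{2}
$$
where $D:H=\operatorname{tr}(DH)$, and
$$
f^\dagger=2\,\nabla\!\cdot\! D+2Ds_0-f \tag{3}
$$
is the drift of the time-reversed process.

At each $x$, Eq. (2) is linear in $(D,f^\dagger,s_0)$, with coefficients that involve only the forces and the density ratios. Move the known terms to the right-hand side. What remains is a linear system with a $K\times\nu$ matrix $A(x)$:

| Diffusion | Sampling | Unknowns at $x$ | $\nu$ |
|---|---|---|---|
| known | unbiased | $f^\dagger$ | $d$ |
| known | biased | $f^\dagger,s_0$ | $2d$ |
| unknown | unbiased | $D,f^\dagger$ | $d(d+3)/2$ |
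| unknown | biased | $D,f^\dagger,s_0$ | $d(d+5)/2$ |

In the first case the rows of $A(x)$ are simply the $r_k(x)$. Two lemmas, proved in Secs. S1 and S2, control the rank.

**Lemma 1 (analytic response).** *For every ball $O$ and every integer $j$, the map $z\mapsto p_z$ is real analytic from $Z$ to $C^j(\overline O)$.*

**Lemma 2 (stiff traps).** *Fix $x_0,\eta\in\mathbb R^d$ and an antisymmetric matrix $Q$. Put $B_0=D(x_0)+Q$, and let $p^\kappa$ be the steady state under the force*
$$h(x)=-\kappa B_0(x-x_0)+\sqrt\kappa\,B_0\eta .$$
*As $\kappa\to\infty$, the function $y\mapsto\kappa^{-d/2}p^\kappa(x_0+y/\sqrt\kappa)$ converges in $C^2_{\rm loc}$ to the density of $\mathcal N(\eta,I)$.*

**Theorem 1 (identification without a prior).** *Let $(f,D)$ be any admissible system, and consider any of the four cases in the table.*

*(a) Let $K=\nu$. For Lebesgue-almost every $(z_1,\dots,z_K)\in Z^K$, the matrix $A(x)$ is invertible on an open set of full measure. For such forces, the data on any open set $\Omega$ determine $f$ and $D$ on $\Omega$.*

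*(b) Let $K=\nu+d$. For almost every choice of forces, $A(x)$ has rank $\nu$ at every $x\in\mathbb R^d$.*

*Proof.* We first show that, at each $x_0$, the rows $(\nabla^2u_z/u_z,\;r_z,\;-h_z)$ with $z\in Z$ span the whole space. The same then holds for each sub-block in the table.

Suppose that a symmetric matrix $E$ and vectors $\xi,t$ satisfy
$$
E:\frac{\nabla^2u_z}{u_z}+\xi\cdot r_z-t\cdot h_z=0\quad\text{at }x_0,\text{ for all }z\in Z .
$$
For the forces of Lemma 2 we have, at $x_0$,
$$
\frac{\nabla^2u}{u}=\kappa\big(\eta\eta^\top-I+o(1)\big),\qquad r=\sqrt\kappa\,\big(\eta+o(1)\big),\qquad h=\sqrt\kappa\,B_0\eta .
$$
The terms of order $\kappa$ give $\eta^\top E\eta=\operatorname{tr}E$ for all $\eta$, so $E=0$. The terms of order $\sqrt\kappa$ then give $\xi=(D(x_0)-Q)t$ for every antisymmetric $Q$. Hence $Qt=0$ for all such $Q$. Since $d\ge2$, we get $t=0$ and then $\xi=0$.

(a) For fixed $x$, the function $\det A(x)$ is analytic on the connected set $Z^\nu$ by Lemma 1. It is not identically zero, so its zero set is null. By Fubini's theorem, for almost every choice of forces, $\det A(x)\neq0$ for almost every $x$. This set of $x$ is open by continuity.

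Every competitor solves the same linear system (2). Its triple $(D',f'^\dagger,s_0')$ therefore equals the true one on a dense subset of $\Omega$, and hence on all of $\Omega$. Equation (3) gives $f'=f$.

(b) Let $y=(x,e)$ range over $\mathbb R^d\times S^{\nu-1}$, which has dimension $K-1$. Let $F(y,z)$ be the product of $e$ with the row generated by $z$ at $x$. The function $F$ is smooth, and each $F(y,\cdot)$ is analytic and not identically zero. Every zero of $F$ therefore lies in one of the countably many sets
$$\{\partial_z^\alpha F=0,\ \nabla_z\partial_z^\alpha F\ne0\}.$$
It follows that $\{(y,z_1,\dots,z_K):F(y,z_k)=0\text{ for all }k\}$ is covered by countably many manifolds of codimension $K$. Their dimension is $\dim Z^K-1$, so their projections to $Z^K$ are null. ∎

### B. Route 2: constant forces and global identification

The simplest intervention changes the production rate of a single variable. Constant forces cannot create a stiff trap, so they require a different argument.

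In this subsection $D$ is constant and known, sampling is unbiased, and
$$
f(x)=Mx+b(x),\qquad |b|+|\nabla b|+|\nabla^2b|\le L . \tag{4}
$$
Here $M$ is Hurwitz (all eigenvalues have negative real part) and $b$ is smooth. No smallness is assumed, so multistability, limit cycles and chaos are allowed. We sometimes add the decay condition
$$
(1+|x|)\,|\nabla b(x)|\le L . \tag{5}
$$
Let $\Sigma$ solve $M\Sigma+\Sigma M^\top=-2D$, and put $S=\Sigma^{-1}$. The system is admissible in the coordinates $S^{1/2}x$.

The key estimate, proved in Sec. S3, says that the score is Gaussian up to a sublinear error.

**Lemma 3 (score estimate).** *Let $p_c$ be the steady state under the constant force $c$, and put $\bar x=-M^{-1}c$. Under (4),*
$$
|\nabla\log p_c(x)+S(x-\bar x)|\le C\,(1+|x-\bar x|)^{3/4}.
$$
*If (5) also holds, the left side is at most $C(1+|c|)^{3/4}$ for all $x$. The constant $C$ depends only on $M$, $D$ and $L$.*

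We also use the identity behind the Fisher-information estimates of Ref. [14].

**Lemma 4.** *Let $q_0,q_1$ be positive $C^2$ stationary densities for $C^1$ drifts $F_0,F_1$ with the same constant $D$. Suppose that $F_i$ and $\nabla\log q_i$ grow at most polynomially, and that $q_1$ has all moments. Then $w=\log(q_1/q_0)$ satisfies*
$$
\mathbb E_{q_1}[\nabla w^\top D\nabla w]=\mathbb E_{q_1}[(F_1-F_0)\cdot\nabla w].
$$

*Proof.* Put $v_i=F_i-D\nabla\log q_i$, so that $\nabla\!\cdot(q_iv_i)=0$. Then
$$\nabla\!\cdot(wq_1v_1)=q_1v_1\cdot\nabla w,\qquad \nabla\!\cdot(q_1v_0)=q_1v_0\cdot\nabla w .$$
Both fields and their divergences are integrable, so both right-hand sides integrate to zero. Subtracting gives the claim. ∎

**Theorem 2 (constant forces).** *Assume (4). Fix a basis $e_1,\dots,e_d$, and apply the forces $h_k=\gamma_ke_k$.*

*(a) Let $K=d$. For almost every $\gamma\in\mathbb R^d$, the data on any open set determine $f$ there. Moreover, for each $R$ there is a $\Gamma$ such that $A(x)$ is invertible on $|x|\le R$ whenever $\min_k|\gamma_k|\ge\Gamma$.*

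*(b) Let $K=d-1$ and assume (5). There is a $\Gamma$ such that, whenever $\min_k|\gamma_k|\ge\Gamma$, the densities $p_0,\dots,p_{d-1}$ on $\mathbb R^d$ determine $f$ among all $C^1$ drifts $f'$ with $\int|f'|p_0<\infty$.*

*(c) With data on $\mathbb R^d$ and competitors of polynomial growth, the strengths need not be known. Each nonzero strength is given by*
$$\gamma_k=\frac{\mathbb E_{p_k}[r_k^\top Dr_k]}{\mathbb E_{p_k}[e_k\cdot r_k]} .$$

*The thresholds $\Gamma$ depend only on $M$, $D$, $L$, the basis and, in (a), $R$.*

*Proof.* Applying Lemma 3 with $c=\gamma_ke_k$ and with $c=0$ gives
$$
r_k(x)/\gamma_k=-SM^{-1}e_k+O(|\gamma_k|^{-1/4}),\qquad |\gamma_k|\ge1 . \tag{6}
$$
The error is uniform on $|x|\le R$. Under (5) it is uniform on $\mathbb R^d$.

(a) The vectors $SM^{-1}e_k$ form a basis, so (6) gives the second claim. In particular, for each $x$ the analytic function $\gamma\mapsto\det A(x)$ is not identically zero. The first claim now follows as in Theorem 1(a).

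(b) Put $G=p_0(f'-f)$. Subtracting the Fokker–Planck equations gives $\nabla\!\cdot(u_kG)=0$ for $0\le k<d$, where $u_0=1$. Thus $\nabla\!\cdot G=0$ and $G\cdot\nabla w_k=0$. Define
$$
\Psi(x)=\big(w_1(x)/\gamma_1,\ \dots,\ w_{d-1}(x)/\gamma_{d-1},\ -SM^{-1}e_d\cdot x\big).
$$
By (6), for large $\Gamma$ the Jacobian $\nabla\Psi$ is uniformly close to a fixed invertible matrix. The contraction principle then makes $\Psi$ a diffeomorphism of $\mathbb R^d$.

The transformed field $\big(\nabla\Psi\,G/|\det\nabla\Psi|\big)\circ\Psi^{-1}$ is divergence-free and integrable, and only its last component can be nonzero. That component is therefore independent of the last coordinate. Being integrable, it vanishes. Hence $f'=f$.

(c) Lemma 4 gives $\mathbb E_{p_k}[r_k^\top Dr_k]=\gamma_k\,\mathbb E_{p_k}[e_k\cdot r_k]$. The same identity holds with any competitor's strength in place of $\gamma_k$. The left side is positive. Otherwise $p_k=p_0$, and Eq. (1) would give $e_k\cdot\nabla p_0\equiv0$, which is impossible for a probability density. ∎

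### C. The number of forces is optimal

For smooth functions $y_1,\dots,y_{d-1}$, define the field $\mathbf n[y_1,\dots,y_{d-1}]$ by
$$\mathbf n\cdot\xi=\det(\xi,\nabla y_1,\dots,\nabla y_{d-1}).$$
It is divergence-free and orthogonal to each $\nabla y_j$. Reference [9] uses such fields in the Gaussian case.

**Theorem 3 (lower bounds).** *Let $(f,D)$ be any admissible system, with known diffusion and unbiased sampling.*

*(a) For any $K\le d-2$ forces, there is a smooth, compactly supported $g\ne0$ such that all the drifts $f+tg$, $t\in\mathbb R$, have the same steady states $p_0,\dots,p_K$ on $\mathbb R^d$.*

*(b) For $K=d-1$, the same conclusion holds on a nonempty open set of forces in $Z^{d-1}$.*

*(c) For any $d-1$ forces, every nonempty open set contains a ball on which the local data do not determine $f$.*

*Proof.* It suffices to find $G\neq0$ with $\nabla\!\cdot G=0$ and $G\cdot\nabla w_k=0$ for all $k$. Then $g=G/p_0$ satisfies $\nabla\!\cdot(p_kg)=0$. If $G$ has compact support, each $f+tg$ is admissible and has the stationary densities $p_k$.

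(a) Choose a small ball on which $(w_1,\dots,w_K)$ has constant rank. The constant rank theorem gives coordinates $y$ in which each $w_k$ depends only on $y_1,\dots,y_{d-2}$. Take $G=\mathbf n[y_1,\dots,y_{d-2},\psi]$, where $\psi$ is a nonzero bump function supported in the ball.

(b) Apply Lemma 2 with $x_0=\eta=0$ and $Q=0$. For large $\kappa$ it gives a force $z_1$ and a number $t_0$ with
$$\max_{|x|=\kappa^{-1/2}}w_1<t_0<w_1(0).$$
By Lemma 1 these inequalities persist near $z_1$. The other forces are arbitrary.

Let $\chi$ be smooth, zero on $(-\infty,t_0]$ and positive elsewhere. Take $G=\chi(w_1)\,\mathbf n[w_1,\dots,w_{d-1}]$ on $|x|\le\kappa^{-1/2}$, extended by zero. If this field vanishes identically, then $(w_1,\dots,w_{d-1})$ has rank at most $d-2$ near the origin, and the construction in (a) applies.

(c) On a small ball of constant rank, choose coordinates in which each $w_k$ depends only on $y_1,\dots,y_{d-1}$. Take $G=\mathbf n[y_1,\dots,y_{d-1}]$, which vanishes nowhere. ∎

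Parts (b) and (c) show that $d$ cannot be lowered in the first case of Theorem 1(a), or in Theorem 2(a). Part (a) shows that $d-1$ cannot be lowered in Theorem 2(b).

### D. Identification condition in the affine-in-parameter case

We return to the model $f_\theta=U(x)\theta+v(x)$ of Ref. [1], with $\theta\in\mathbb R^n$, $U\in C^1$, known diffusion and unbiased sampling. Assume that the columns of $U$ are linearly independent as vector fields on $\Omega$, which is clearly necessary. Put
$$\mathcal K_k=\{\theta:\nabla\!\cdot(p_kU\theta)=0\text{ on }\Omega\}.$$
The uniqueness criterion of Ref. [1], with all probe points allowed, is $\mathcal K_0=\{0\}$.

**Corollary 1.** *Let the true system be admissible, and let $K=\min(d,\dim\mathcal K_0)$. For almost every choice of $K$ forces, the local DyNoSeD matrix, stacked over the $K+1$ experiments, has rank $n$ for some choice of $n$ probes. If $\Omega=\mathbb R^d$ and $U$ has polynomial growth, the stacked global matrix with $n$ random Fourier features per experiment has rank $n$ almost surely.*

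*Proof.* We claim that $\bigcap_k\mathcal K_k=\{0\}$. For $K=d$ this follows from Theorem 1.

Otherwise, add the forces one at a time. If $\theta\ne0$ lies in the current intersection, pick $x\in\Omega$ with $U(x)\theta\neq0$. The function $z\mapsto U(x)\theta\cdot r_z(x)$ is analytic and, by the proof of Theorem 1, not identically zero. Almost every further force therefore lowers the dimension of the intersection. This proves the claim.

The local rows are the functionals $\theta\mapsto p_k^{-1}\nabla\!\cdot(p_kU\theta)(x)$. Their common kernel is trivial, so $n$ of them are independent.

The global rows are $\mathbb E_{p_k}[\sin(\omega\cdot x+\phi)\,\omega^\top U(x)]$, and they are analytic in $(\omega,\phi)$. By Fourier uniqueness, their common kernel for fixed $k$ is $\mathcal K_k$. Each random feature therefore raises the rank almost surely, until the rows span $\mathcal K_k^\perp$. ∎

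### E. Finite samples

The local estimator of Ref. [1] differentiates an estimated score. Equation (2) needs second derivatives only of the ratios $u_k$, which gain one derivative over the densities. Estimating the ratios directly gives the optimal rate.

Fix a constant $D$, forces $z_1,\dots,z_d\in Z$, a point $x_0$ and a non-integer $\beta>0$. Let $\mathcal F$ be the class of drifts that are admissible with the given $a$ and satisfy
$$
\|f\|_{C^\beta(\{|x-x_0|\le1\})}\le L,\qquad \min_k p_k(x_0)\ge\epsilon_0,\qquad \sigma_{\min}(A(x_0))\ge\epsilon_0 .
$$
Assume that some linear drift in $\mathcal F$ satisfies these inequalities strictly. This holds, for example, for any basis of constant forces when $L$ is large and $\epsilon_0$ is small.

**Theorem 4 (minimax rate).** *Given $N$ independent samples from each of $p_0,\dots,p_d$,*
$$
\inf_{\hat f}\ \sup_{f\in\mathcal F}\ \mathbb E\,|\hat f-f(x_0)|\ \asymp\ N^{-\beta/(2\beta+d+4)} .
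$$
*The rate is attained by an estimator that uses only samples near $x_0$.*

The proof is in Sec. S4.

## IV. Demonstrations

The following examples are analytic.

### A. Ornstein–Uhlenbeck process

Reference [1] uses this process to illustrate ill-posedness. Here $r_k=-SM^{-1}\gamma_ke_k$ exactly, so Eq. (6) has no error term, and any nonzero strengths work in Theorem 2. In the plane, one constant push of any size identifies the hidden rotation from global data, against every $C^1$ competitor with $\int|f'|p_0<\infty$.

### B. Stochastic Lorenz system

Let $\sigma,\rho,\beta_L>0$ be the Lorenz parameters, and put $x_*=(0,0,\sigma+\rho)$. Then
$$
(x-x_*)\cdot f=-\sigma x_1^2-x_2^2-\beta_Lx_3(x_3-\sigma-\rho),
$$
so the system is admissible. Reference [1] fits the three parameters, given the form of the equations. By Theorem 1, three generic affine forces determine the entire vector field on the observed region with no form given. Six suffice under selection bias, nine with unknown state-dependent noise, and twelve with both.

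### C. Saturating regulatory networks

Let $f$ be a linear decay plus a sigmoidal network of any depth, width and weights. Condition (4) holds. One constant shift per gene, of generic strength, therefore identifies $f$ at any noise level, without contractivity or knowledge of the network graph.

## V. Conclusion

For unbiased data and known diffusion, $d+1$ generic steady states determine every smooth dissipative drift on any observed region, and fewer do not suffice in general. Under (4) and (5), the global route needs exactly $d$ steady states.

The results have three limits. The constant-force theorem is proved only for the class (4). We do not claim that the last three counts in the table are optimal. The almost-everywhere statements give no uniform conditioning, which we obtain only for strong constant forces through Eq. (6).

## Supplementary Material

We use the Harnack inequality and interior elliptic estimates in their standard forms [15]. The constant $C$ may change from line to line.

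### S1. Analytic response (Lemma 1)

Fix $z_0\in Z$ and absorb its force into $f$, decreasing $a$ if necessary. We expand in a small complex parameter $\zeta=(c,B)$.

Let $x_t$ be the process at $\zeta=0$, with generator $\mathcal A$. Put $V=e^{\alpha|x|^2}$ with $\alpha=a/(8\Lambda)$. Then
$$
\frac{\mathcal AV^2}{V^2}=4\alpha\,x\cdot f+4\alpha\operatorname{tr}D+16\alpha^2x^\top Dx\le C-2\alpha a|x|^2 .
$$
Itô's formula and Fatou's lemma give
$$
\mathbb E_x\Big[V(x_1)^2\exp\Big(2\alpha a\int_0^1|x_t|^2dt\Big)\Big]\le CV(x)^2 . \tag{S1}
$$

**A holomorphic transition operator.** Put $\vartheta_t=(2D(x_t))^{-1/2}h_\zeta(x_t)$, and define
$$
\mathcal E^\zeta=\exp\Big(\int_0^1\vartheta\cdot dW-\tfrac12\int_0^1\vartheta\cdot\vartheta\,dt\Big),\qquad P^\zeta\psi(x)=\mathbb E_x[\psi(x_1)\,\mathcal E^\zeta],
$$
where the dot product is bilinear.

We have $|\mathcal E^\zeta|^2=\mathcal M\exp\int_0^1|\vartheta|^2dt$, where $\mathcal M$ is the stochastic exponential of $2\int\operatorname{Re}\vartheta\cdot dW$ and $\mathbb E\mathcal M\le1$. Also $|\vartheta_t|\le C|\zeta|(1+|x_t|)$. For small $|\zeta|$, the Cauchy–Schwarz inequality and (S1) give
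$$\mathbb E_x\big[V(x_1)\,|\mathcal E^\zeta|\big]\le CV(x).$$
Thus the operators $P^\zeta$ are uniformly bounded on the space $\mathcal B$ of measurable functions with norm $\sup|\psi|/V$.

The variable $\mathcal E^\zeta$ is pathwise entire in $\zeta$. Cauchy's formula and Fubini's theorem then show that $P^\zeta$ is holomorphic in operator norm. For real $\zeta$, the forced process does not explode, so by Girsanov's theorem $P^\zeta$ is its time-one transition operator.

**The invariant density.** We have $\mathcal AV\le C-V$, and ellipticity gives a minorization of $P^0$ on every compact set. Harris' theorem [16] states that, under these two conditions, $(P^0)^j$ converges geometrically in operator norm on $\mathcal B$ to integration against the invariant law. Hence $1$ is an isolated simple eigenvalue of $P^0$.

The associated Riesz projection $\Pi^\zeta$ is therefore holomorphic and of rank one for small $\zeta$ [17, Ch. VII]. For real $\zeta$ we have $P^\zeta1=1$, and $p_\zeta$ is invariant and integrates $V$. It follows that $\Pi^\zeta\psi=\int\psi\,p_\zeta$.

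So $p_\zeta$ has a convergent power series in $\mathcal B^*$. Its coefficients are norm limits of real difference quotients, and hence lie in the closed subspace $L^1(V\,dx)$.

**Regularity.** By the identity theorem, the sum of the series solves Eq. (1) in distributions for complex $\zeta$ as well. Interior elliptic estimates bound its $C^j(\overline O)$ norm by its $L^1$ norm, uniformly for small $\zeta$. Cauchy's estimates then show that the series converges in $C^j(\overline O)$. ∎

### S2. Stiff traps (Lemma 2)

**Concentration.** Let $\chi$ be a compactly supported cutoff equal to $1$ on the unit ball, and put
$$Y(x)=|x|^2+|x_0|^2-2\chi(x/R)\,x\cdot x_0 .$$
The difference $\nabla Y-2(x-x_0)$ vanishes for $|x|\le R$ and is bounded independently of $R$. For a large fixed $R$ we therefore have
$$
\nabla Y\cdot B_0(x-x_0)\ge\lambda|x-x_0|^2,\qquad |\nabla Y|\le C|x-x_0| .
$$
Outside a compact set, $Y$ equals $|x|^2$ plus a constant. The unforced generator thus satisfies $\mathcal AY\le C$, and so
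$$
(\mathcal A+h\cdot\nabla)Y\le C-\kappa\lambda|x-x_0|^2+C\sqrt\kappa\,|x-x_0|\le C-\tfrac12\kappa\lambda|x-x_0|^2 .
$$
Integrating against $p^\kappa$ gives $\kappa\int|x-x_0|^2p^\kappa\le C$. The rescaled densities are therefore tight.

**The limit.** The rescaled densities solve the stationary equation with diffusion $D(x_0+y/\sqrt\kappa)$ and drift
$$\kappa^{-1/2}f(x_0+y/\sqrt\kappa)-B_0(y-\eta).$$
These coefficients converge locally with all derivatives. Interior estimates make the densities precompact in $C^2_{\rm loc}$.

By tightness, every limit is a probability solution for the drift $-B_0(y-\eta)$ and the diffusion $D(x_0)$. Since $B_0+B_0^\top=2D(x_0)$, the unique such solution is $\mathcal N(\eta,I)$. ∎

### S3. Score estimate (Lemma 3)

A linear change of variables makes $D=I$. In the variable $y=x-\bar x$ the drift is $My+b$, and the bounds (4) are unchanged. Put
$$\varphi=\log p_c+\tfrac12y^\top Sy .$$

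**Step 1: a crude gradient bound.** Rescale the stationary equation on the ball of radius $(1+|y|)^{-1}$ around $y$. Its coefficients are then uniformly bounded. Harnack's inequality and the interior gradient estimate give $|\nabla\log p_c|\le C(1+|y|)$. The same bound follows for $\nabla\varphi$.

**Step 2: a bound on $\varphi$.** By variation of constants, the stationary state is $\xi+\xi'$, where $\xi\sim\mathcal N(0,\Sigma)$ and
$$|\xi'|\le\ell:=1+L\int_0^\infty\|e^{Mt}\|\,dt .$$
Hence
$$
\mathbb P(|\xi-y|\le\ell)\le\mathbb P(|\xi+\xi'-y|\le2\ell)\le\mathbb P(|\xi-y|\le3\ell).
$$
The outer terms equal $\exp(-\frac12y^\top Sy+O(1+|y|))$. By Step 1, the middle term equals $p_c\exp(O(1+|y|))$. Thus $|\varphi|\le C(1+|y|)$.

**Step 3: a Bernstein-type argument.** The Lyapunov equation gives $My\cdot Sy=-|Sy|^2$ and $\operatorname{tr}M=-\operatorname{tr}S$. The stationary equation therefore becomes
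$$
\Delta\varphi+|\nabla\varphi|^2+X\cdot\nabla\varphi+q=0,
$$
where
$$X=-(2S+M)y-b,\qquad q=b\cdot Sy-\nabla\!\cdot b .$$
For the operator $\mathcal L=\Delta+(X+2\nabla\varphi)\cdot\nabla$, this yields
$$
\mathcal L\varphi=|\nabla\varphi|^2-q,\qquad \mathcal L\nabla\varphi=(2S+M+\nabla b)^\top\nabla\varphi-\nabla q . \tag{S2}
$$

Fix $y_0$ and put $R=1+|y_0|$. On the ball $|y-y_0|\le R$, each of $|\varphi|$, $|\nabla\varphi|$, $|X|$, $|q|$ and $|\nabla q|$ is at most $CR$. Consequently
$$\mathcal L|\nabla\varphi|^2\ge-CR^2,\qquad \mathcal L|y-y_0|^2\le CR^2 .$$
Consider
$$
H=|\nabla\varphi|^2+R^{1/2}\varphi-C_1|y-y_0|^2 .
$$
For a large constant $C_1$, independent of $y_0$, the values of $H$ on the boundary of the ball are below $H(y_0)$. At an interior maximum $y_*$ we have
$$
0\ge\mathcal LH\ge R^{1/2}\big(|\nabla\varphi(y_*)|^2-CR\big)-CR^2 ,
$$
so $|\nabla\varphi(y_*)|^2\le CR^{3/2}$. The inequality $H(y_0)\le H(y_*)$ and Step 2 now give $|\nabla\varphi(y_0)|^2\le CR^{3/2}$. This is the first claim.

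**Step 4: uniformity under (5).** Put $J=\nabla\varphi^\top\Sigma\nabla\varphi$. The symmetric part of $\Sigma(2S+M)^\top$ is $I$, so (S2) gives
$$
\mathcal LJ\ge(2-C|\nabla b|)\,|\nabla\varphi|^2-C|\nabla q|\,|\nabla\varphi| .
$$
Consider the region $|x|\ge C_2(1+|c|)$, with $C_2$ large. There $|\nabla b|$ is small and $|y|\le C|x|$, so (5) gives $|\nabla q|\le C$. Hence $\mathcal LJ\ge|\nabla\varphi|^2-C$ in this region.

By Step 3, we also have everywhere
$$
\mathcal L(y^\top Sy)=2\operatorname{tr}S-2|Sy|^2+2(2\nabla\varphi-b)\cdot Sy\le C .
$$
For $0<\varepsilon\le1$, the function $J-\varepsilon\,y^\top Sy$ attains its maximum, since $J\le C(1+|y|)^{3/2}$.

If the maximum lies in the region above, the two differential inequalities give $J\le C$ at that point. Otherwise Step 3 gives $J\le C(1+|c|)^{3/2}$ at that point. Letting $\varepsilon\to0$ proves the second claim. ∎

### S4. Minimax rate (Theorem 4)

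Put $\tau=N^{-1/(2\beta+d+4)}$, so that $(N\tau^d)^{-1/2}=\tau^{\beta+2}$. We take $N$ large.

**Regularity.** The following bounds hold near $x_0$, uniformly over $\mathcal F$. Harnack's inequality bounds each $p_k$ above and below. Divergence-form Schauder estimates bound $p_k$ in $C^{\beta+1}$, so $s_0$ and $f^\dagger$ are bounded in $C^\beta$.

Multiplied by $u_k$, Eq. (2) is a linear non-divergence equation for $u_k$ with $C^\beta$ coefficients. Schauder estimates therefore bound $u_k$ in $C^{\beta+2}$.

**Upper bound.** We use a local polynomial version of least-squares ratio estimation [18]. Let $P(\xi)$ be the vector of monomials of degree less than $\beta+2$, set to zero for $|\xi|>1$. With samples $x_i^k\sim p_k$ and $\xi_i^k=(x_i^k-x_0)/\tau$, put
$$
\hat T=\frac1{N\tau^d}\sum_iP(\xi_i^0)P(\xi_i^0)^\top,\qquad \hat m_k=\frac1{N\tau^d}\sum_iP(\xi_i^k).
$$
Their means are
$$T=\int PP^\top p_0(x_0+\tau\xi)\,d\xi,\qquad m_k=\int P\,(u_kp_0)(x_0+\tau\xi)\,d\xi ,$$
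and their standard deviations are $O(\tau^{\beta+2})$. The matrix $T$ is uniformly positive definite.

By Taylor's theorem, $T^{-1}m_k$ equals the vector of Taylor coefficients of $\xi\mapsto u_k(x_0+\tau\xi)$, up to $O(\tau^{\beta+2})$. By Chebyshev's inequality, $\hat T$ is uniformly positive definite outside an event of probability $O(\tau^{2\beta})$. Off that event, $\hat T^{-1}\hat m_k$ estimates $u_k$, $\nabla u_k$ and $\nabla^2u_k$ at $x_0$ with root-mean-square error $O(\tau^\beta)$.

In the same way, $(\int PP^\top)^{-1}\hat m_0$ estimates $p_0$ and $\nabla p_0$ at $x_0$ with error $O(\tau^\beta)$.

Insert these estimates in Eqs. (2) and (3), and project the result onto the ball of radius $L$. Return zero if a required inverse does not exist. The solution is a Lipschitz function of the inputs in a fixed neighbourhood of their true values, because $\sigma_{\min}(A(x_0))\ge\epsilon_0$. The inputs leave that neighbourhood with probability $O(\tau^{2\beta})$. The risk is therefore $O(\tau^\beta)$.

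**Lower bound.** Let $f$ be the linear drift in the hypothesis, so that every $p_k$ is Gaussian. Write $\Delta_D=\nabla\!\cdot D\nabla$. Choose an antisymmetric $Q$ and a smooth $\Phi$ supported in the unit ball with $Q\nabla\Delta_D\Phi(0)\ne0$. Put
$$
\phi(x)=\varepsilon\tau^{\beta+3}\Phi\big((x-x_0)/\tau\big),\qquad g=p_0^{-1}Q\nabla\Delta_D\phi .
$$
Then $\|g\|_{C^\beta}\le C\varepsilon$ and $|g(x_0)|\asymp\varepsilon\tau^\beta$. Let $p_k'$ be the steady states of $f+g$.

Fix $k$, and put $F=f+h_k$ and $X=-Q\nabla u_k$. Since $X$ is divergence-free,
$$\nabla\!\cdot(p_kg)=\nabla\!\cdot(X\Delta_D\phi).$$
Define
$$
\delta=\nabla\!\cdot(\phi X),\qquad \tilde p=p_k+\delta,\qquad \mathcal R=(F+g)\delta-\big[\Delta_D(\phi X)-X\Delta_D\phi\big].
$$
Both $\delta$ and $\mathcal R$ are $O(\varepsilon\tau^{\beta+2})$ and are supported in $|x-x_0|\le\tau$. Also $\int\delta=0$. For large $N$, therefore, $\tilde p$ is a probability density with $\frac12\le\tilde p/p_k\le2$.

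Direct substitution gives
$$\nabla\!\cdot\big[(F+g)\tilde p-D\nabla\tilde p\big]=\nabla\!\cdot\mathcal R .$$
Thus $\tilde p$ is stationary for the drift $F+g-\mathcal R/\tilde p$.

Apply Lemma 4 to $\tilde p$ and $p_k'$. Its growth condition holds by Step 1 of Sec. S3. Together with the Cauchy–Schwarz inequality and the local upper bound on $p_k'$, it gives
$$
\int\Big|\nabla\log\frac{p_k'}{\tilde p}\Big|^2p_k'\le C\int\frac{|\mathcal R|^2}{\tilde p^2}\,p_k'\le C\varepsilon^2\tau^{2\beta+4+d}=\frac{C\varepsilon^2}{N} .
$$

A density within a factor of two of a fixed Gaussian satisfies a logarithmic Sobolev inequality with a uniform constant, by the Holley–Stroock principle [19]. Hence $\mathrm{KL}(p_k'\,\|\,\tilde p)\le C\varepsilon^2/N$. We also have $\int\delta^2/p_k\le C\varepsilon^2/N$. The squared Hellinger distance between $p'_k$ and $p_k$ is therefore at most $C\varepsilon^2/N$.

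This bound and the uniform $C^{\beta+1}$ estimates imply that $p_k'\to p_k$ in $C^1$ near $x_0$. Thus $f+g\in\mathcal F$ for small $\varepsilon$ and large $N$.

The squared Hellinger distance between the two full experiments is at most $C\varepsilon^2$. For a small fixed $\varepsilon$, Le Cam's two-point bound [20] gives a risk of at least a constant times $\tau^\beta$. ∎
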